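\documentclass[12pt]{amsart}
\usepackage[a4paper,text={16cm,24cm},centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\dist{\operatorname{dist}}
\def\ind{\operatorname{ind}}

\begin{document}
\title[A short proof of the Vishik--Zelik theorem]{A short proof of the Vishik--Zelik theorem on elliptic attractors and their parabolic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vishik and Zelik proved that a semilinear elliptic system in a cylinder, with a small parameter at the second axial derivative, has a uniform attractor which converges to the attractor of the limit parabolic system and inherits its regular structure. We give a short proof of this result that does not use the perturbation theory of regular attractors. The main observation is that the parabolic energy, made constant near its critical values, is an exact Lyapunov function for the time steps of the nonautonomous elliptic problem. Exponential attraction then follows from the pigeonhole principle. The uniform linear estimates are obtained by a reflection and an explicit extension formula.
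\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

Let $\omega\subset\R^n$ be a bounded smooth domain. This paper concerns the elliptic system
\begin{equation}\label{eq}
P_\eb u:=a(\eb^2\partial_t^2u+\Delta_xu)-\gamma\partial_tu=f(u)+g(t),\qquad u|_{\partial\omega}=0,
\end{equation}
for $u=u(t,x)\in\R^k$, where the constant matrices satisfy $a+a^*>0$ and $\gamma=\gamma^*>0$. It describes fast travelling waves in the cylinder $\R\times\omega$. For small $\eb$, a solution bounded on $t\ge\tau$ is determined by its value at $t=\tau$. So \eqref{eq} can be treated as an evolution equation, which becomes parabolic at $\eb=0$.

This point of view goes back to \cite{Ki} and \cite{CMS}, and regular attractors for the autonomous system were studied in \cite{VZ99}. The result that we reprove is due to Vishik and Zelik \cite[Theorems 4.2, 4.6 and 7.2]{VZ}. It says, first, that \eqref{eq} has a uniform attractor $\Cal A_\eb$, upper semicontinuous at $\eb=0$. Suppose next that the force is rapidly oscillating and almost periodic, and that the limit system is gradient with hyperbolic equilibria. Then the attractor is built from finitely many nonautonomous unstable manifolds, attracts exponentially, and converges to $\Cal A_0$ with a H\"older rate. These statements are Theorems \ref{ThAttr}, \ref{ThUsc} and \ref{ThMain} below.

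In \cite{VZ} the second part is deduced from the theory of nonautonomous perturbations of regular attractors. That theory extends the work of Babin and Vishik \cite{BV} and is presented in \cite{VZC}; see also the survey \cite{Z} and the parallel approach in \cite{CL}. We replace its global part by Lemma \ref{LemPsi}. This lemma gives a function $\Psi$, independent of time and of $\eb$, which never increases along the perturbed orbits and drops by a fixed amount at each step made away from the equilibria. It yields the stabilization of solutions, the absence of homoclinic orbits and the embeddedness of the unstable manifolds. Exponential attraction needs only one passage near one equilibrium, chosen by the pigeonhole principle. Lyapunov functions for perturbed gradient systems were constructed in \cite{ACCL}, but they depend on time and are derived from the gradient-like structure, whereas $\Psi$ is used to prove it. Our construction is in the spirit of Conley's treatment of pseudo-orbits \cite{Co}.

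The analytic part is shortened too. The linear theory needs no localization and no pseudodifferential factorization, and one interpolation inequality replaces the bootstrap in the a priori estimate. We work throughout in the natural phase space, so the additional restriction $p>2p_{min}$ of \cite{VZ} is not needed, and neither are convergence rates for the derivatives of the process.

Several ingredients are not new. The two energy multipliers in Section \ref{s1}, the weighted uniqueness and differentiability arguments in Section \ref{s2}, and the arguments of Sections \ref{s3} and \ref{s4} are streamlined versions of those in \cite{VZ}; see also \cite{CV}. Section \ref{s5} uses the classical Lyapunov--Perron method. Balancing exponential attraction against exponential divergence, as we do twice in Section \ref{s6}, is an idea from \cite{BV}. No result of \cite{VZ} or of attractor theory is assumed. Apart from textbook material, we quote a multiplier theorem with the related properties of the Dirichlet Laplacian, two unique continuation theorems and the Brown--Stallings theorem. Each is stated where it is used.

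Sections \ref{s1} and \ref{s2} construct the dynamical process, and Section \ref{s3} its uniform attractor. Section \ref{s4} compares it with the parabolic semigroup on finite intervals, and Section \ref{s5} describes it near an equilibrium. The regular attractor is obtained in Section \ref{s6}. The linear estimates are proved in the Appendix, which does not depend on the other results.

\section{Uniform estimates and existence of solutions}\label{s1}

As in \cite{VZ}, we assume that $f\in C^2(\R^k,\R^k)$ and
\begin{equation}\label{f}
f(v).v\ge-C,\qquad f'(v)\ge-K,\qquad |f(v)|\le C(1+|v|^q),
\end{equation}
where $K\ge0$, $q\ge1$ and $(n-2)q<n+2$. We fix $p>\max\{2,(n+2)/2\}$. We write $u'=\partial_tu$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\omega)$. Positive constants $C,c,\alpha$ and increasing functions $Q$ may change from line to line and never depend on $\eb\in[0,1]$.

\begin{definition}
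For $s>2$ and an interval $I$, the spaces $W^s_\eb(I)$ and $V^s_\eb$ consist of the functions which vanish on $\partial\omega$ and have finite norms
\begin{align*}
\|u\|_{W^s_\eb(I)}&:=\eb^2\|u''\|_{L^s(I\times\omega)}+\|u'\|_{L^s(I\times\omega)}+\|u\|_{L^s(I,W^{2,s}(\omega))},\\
\|v\|_{V^s_\eb}&:=\|v\|_{W^{2-2/s,s}(\omega)}+\eb^{1/s}\|v\|_{W^{2-1/s,s}(\omega)}.
\end{align*}
Terms containing $\eb$ are absent if $\eb=0$, and the index $s=p$ is omitted. The norms of $W_{\eb,b}$ and $L^p_b$ are the suprema of the $W_\eb$- and $L^p$-norms over time intervals of unit length. A \emph{solution} of \eqref{eq} on a half-line or on $\R$ always means one of class $W_{\eb,b}$. A solution on $\R$ is called \emph{complete}.
\end{definition}

By the choice of $p$, we have $V_0\subset C(\bar\omega)\cap H^1_0(\omega)$, and $W_0(I)\subset C(\bar I\times\bar\omega)$ compactly for bounded $I$. We can also fix $p^*>2p$ with $1/p^*>1/p-1/(n+1)$. The following three facts are proved in the Appendix.

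\smallskip
(L1) We have $\|u(0)\|_{V_\eb}\le C\|u\|_{W_\eb(0,1)}$. There are uniformly bounded linear operators $E:V_\eb\to W_\eb(\R_+)$ with $Ev(0)=v$ and $Ev(t)=0$ for $t\ge1$.

(L2) For $h\in L^p_b$ and $v\in V_\eb$, the problem $P_\eb u=h$, $u(0)=v$ has exactly one solution in $W_{\eb,b}(\R_+)$. If $\phi(t)=1/\cosh(\alpha(t-T))$ with $\alpha$ small and $T\ge0$, then
\begin{equation}\label{weighted}
\|\phi u\|_{W_\eb(\R_+)}\le C\big(\phi(0)\|v\|_{V_\eb}+\|\phi h\|_{L^p(\R_+\times\omega)}\big).
\end{equation}

(L3) If $p\le s\le p^*$ and $I=(t-1,t+1)$, then
$\|u(t)\|_{V^s_\eb}\le C(\|P_\eb u\|_{L^s(I\times\omega)}+\|u\|_{W_\eb(I)})$.
\smallskip

All passages to the limit will rest on the next lemma.

\begin{lemma}\label{LemComp}
Let $\eb_\nu\equiv\eb$ or $\eb_\nu\to\eb=0$. Let $u_\nu$ be bounded in $W_{\eb_\nu}(I)$, for large $\nu$, on each bounded subinterval $I$ of $[0,\infty)$ or of $\R$. Then a subsequence converges, uniformly on each $I\times\omega$, to a function $u$ with the same bounds in $W_\eb(I)$. Along it, $u_\nu(t)\to u(t)$ weakly in $V_\eb$ for every $t$, and $P_{\eb_\nu}u_\nu\to P_\eb u$ in distributions.
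\end{lemma}

Indeed, this follows from reflexivity, the compact embedding above and (L1).

\begin{theorem}\label{ThEx}
For $\eb\in[0,1]$, $g\in L^p_b$ and $u_\tau\in V_\eb$, system \eqref{eq} has a solution on $[\tau,\infty)$ with $u(\tau)=u_\tau$. Every such solution satisfies
\begin{equation}\label{diss}
\|u(T)\|_{V_\eb}+\|u\|_{W_\eb(T,T+1)}\le Q(\|u_\tau\|_{V_\eb})e^{-\alpha(T-\tau)}+Q(\|g\|_{L^p_b}),\qquad T\ge\tau.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau=0$. For the sake of the existence proof, we derive \eqref{diss} for the equations
\begin{equation}\label{hom}
P_\eb u=\psi f(u)+g,\qquad\psi(t)=\lambda e^{-\beta t},
\end{equation}
uniformly in $\lambda,\beta\in[0,1]$. Below, $Y(T)$ denotes any quantity of the form $Q(\|u_0\|_{V_\eb})e^{-\alpha T}+Q(\|g\|_{L^p_b})$.

\emph{Step 1: an energy estimate.} Put
\begin{gather*}
Lu=\eb^2u''+\Delta u,\qquad \Cal E=\eb^2\|u'\|^2+\|\nabla u\|^2,\\
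\Cal N=\psi(f(u)-f(0)),\qquad G=g+\psi f(0).
\end{gather*}
The equation reads $aLu-\gamma u'-\Cal N=G$. Its scalar products with $-u$ and $Lu$ are
\begin{gather*}
\Phi_1'+\eb^2(au',u')+(a\nabla u,\nabla u)+(\Cal N,u)=-(G,u),\\
\Phi_2'+(aLu,Lu)+\eb^2(\Cal N',u')+(\nabla\Cal N,\nabla u)=(G,Lu),
\end{gather*}
where
\[
\Phi_1=\tfrac12(\gamma u,u)-\eb^2(au',u),\qquad
\Phi_2=\tfrac12(\gamma\nabla u,\nabla u)-\tfrac{\eb^2}2(\gamma u',u')-\eb^2(\Cal N,u').
\]
By \eqref{f}, we have $(\Cal N,u)\ge-C(1+\|u\|)$ and
\[
\eb^2(\Cal N',u')+(\nabla\Cal N,\nabla u)\ge-K\Cal E-\eb^2|(\Cal N,u')|.
\]
Expressing $\Cal N$ from the equation gives $\eb^2|(\Cal N,u')|\le C\Cal E+C\Cal E^{1/2}(\|Lu\|+\|G\|)$. Hence, for a large constant $C_1$, the functions $\Phi=C_1\Phi_1+\Phi_2$ and $D=\|Lu\|^2+\Cal E$ satisfy
\[
\Phi'+cD\le C(1+\|g\|^2),\qquad|\Phi|\le C(D+1+\|g\|^2).
\]
Also $\Phi(0)\le Q(\|u_0\|_{V_\eb})$, because $-\frac{\eb^2}2(\gamma u',u')$ absorbs the terms linear in $u'(0)$. Multiply the differential inequality by the weight $\phi$ of (L2) and integrate over $\R_+$. Since $|\phi'|\le\alpha\phi$, the term $\int\phi'\Phi$ is absorbed when $\alpha$ is small. We obtain $\int_T^{T+1}D\,dt\le Y(T)$.

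\emph{Step 2: the $H^1$-norm.} Take $\chi\in C_0^\infty(-1,2)$ equal to $1$ on $[0,1]$, and let $w=\chi(t-T)(u-Eu_0)$. As $w(0)=0$, expansion in eigenfunctions of $\Delta$ shows that $\eb^2\int_0^\infty(w'',\Delta w)\,dt\ge0$. Therefore $\int_0^\infty\|\Delta w\|^2dt\le\int_0^\infty\|Lw\|^2dt$, and Step 1 gives $\int_T^{T+1}\|\Delta u\|^2dt\le Y(T)$. The scalar product of the equation with $\Delta u$ yields
\[
\tfrac12(\gamma\nabla u,\nabla u)'\le K\|\nabla u\|^2+\|aLu-G\|\,\|\Delta u\|.
\]
Integrate up to $T$, starting from $0$ if $T\le1$, and otherwise from a point of $(T-1,T)$ where $\|\nabla u\|^2$ does not exceed its mean. This gives $\|u(T)\|_{H^1}\le Y(T)$.

\emph{Step 3: the $W_\eb$-norm.} Since $(n-2)q<n+2$, there is a finite $s\ge2$ with $H^1\subset L^s$ and $s>n(q-1)/2$. If $pq>s$, the Gagliardo--Nirenberg inequality gives
\[
\|v\|_{L^{pq}}^q\le C\|v\|_{W^{2,p}}^{\theta}\|v\|_{L^s}^{q-\theta},\qquad
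\theta=\frac{q/s-1/p}{1/s-1/p+2/n}<1.
\]
If $pq\le s$, the same holds with $\theta=0$. So, for some $m$ and every $\delta>0$,
\[
\|f(v)\|_{L^p}\le\delta\|v\|_{W^{2,p}}+C_\delta(1+\|v\|_{H^1})^m.
\]
Insert this in \eqref{weighted} with $h=\psi f(u)+g$. For small $\delta$ the first term is absorbed, and Step 2 controls the second. Thus $\|\phi u\|_{W_\eb(\R_+)}\le Y(T)$, with a smaller exponent in $Y$. Together with (L1), this is \eqref{diss}.

\emph{Step 4: existence.} Let $\beta>0$, and let $u^*$ solve $P_\eb u^*=g$, $u^*(0)=u_0$. For $w\in C_b([0,\infty)\times\bar\omega)$, let $\Cal Tw$ solve $P_\eb\Cal Tw=e^{-\beta t}f(u^*+w)$ with zero initial value. By \eqref{weighted}, $\Cal T$ is continuous, and $\|\Cal Tw\|_{W_\eb(T,T+1)}$ is bounded and tends to $0$ as $T\to\infty$, uniformly for bounded $w$. Hence $\Cal T$ is compact. If $w=\lambda\Cal Tw$, then $u^*+w$ solves \eqref{hom} and obeys \eqref{diss}. The Leray--Schauder theorem therefore gives a solution of \eqref{hom} with $\lambda=1$. It remains to let $\beta\to0$ by Lemma \ref{LemComp}.
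\end{proof}

\section{Uniqueness and smooth dependence on the data}\label{s2}

Fix $\Lambda>0$ with $\Lambda\gamma\ge K+1$.

\begin{theorem}\label{ThUn}
There is $\eb_0=\eb_0(a,\gamma,K)>0$ such that the following holds for $0\le\eb\le\eb_0$.

1. Any two solutions of \eqref{eq} on $[\tau,\infty)$ satisfy
\begin{equation}\label{lip}
\|u_1(T)-u_2(T)\|_{V_\eb}+\|u_1-u_2\|_{W_\eb(T,T+1)}\le Ce^{\Lambda(T-\tau)}\|u_1(\tau)-u_2(\tau)\|_{V_\eb},
\end{equation}
with $C$ uniform for bounded $\|u_i(\tau)\|_{V_\eb}$ and $\|g\|_{L^p_b}$. In particular, $U^\eb_g(t,\tau):u(\tau)\mapsto u(t)$ is a well-defined process on $V_\eb$.

2. The map $U^\eb_g(t,\tau)$ is Fr\'echet differentiable. For fixed $t-\tau$, its derivative is Lipschitz on bounded sets, uniformly in $\tau$.

3. If $a=a^*$, then this map and its derivative at each point are injective.
\end{theorem}

\begin{proof}
Let $\tau=0$ and $[w]_\lambda:=\sup_{T\ge0}e^{-\lambda T}\|w\|_{W_\eb(T,T+1)}$. We start with a linear estimate.

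\begin{lemma}\label{LemLin}
Let $\lambda\in\{\Lambda,3\Lambda\}$, and let the matrix $l(t,x)$ satisfy $l\ge-K$ and $|l|\le M$. If $P_\eb w-lw=h$ and $[w]_{\lambda'}<\infty$ for some $\lambda'<\lambda$, then, for $\eb\le\eb_0$,
\[
[w]_\lambda\le C_M\big(\|w(0)\|_{V_\eb}+\|e^{-\lambda t}h\|_{(L^2\cap L^p)(\R_+\times\omega)}\big).
\]
\end{lemma}

\begin{proof}
Subtracting $Ew(0)$, we may assume that $w(0)=0$. In this proof all norms are taken over $\R_+\times\omega$. The function $v=e^{-\lambda t}w$ decays exponentially and solves
\[
P_\eb v-(l+\lambda\gamma)v+\eb^2a(2\lambda v'+\lambda^2v)=\tilde h:=e^{-\lambda t}h.
\]
Multiplying by $-v$ and integrating, we get
\[
c\eb^2\|v'\|_{L^2}^2+\|v\|^2_{L^2}\le\|\tilde h\|_{L^2}\|v\|_{L^2}+C\eb\big(\eb^2\|v'\|^2_{L^2}+\|v\|_{L^2}^2\big),
\]
where $c,C$ depend only on $a$ and $\Lambda$. So $\|v\|_{L^2}\le2\|\tilde h\|_{L^2}$ for $\eb\le\eb_0$. Theorem \ref{ThA} and the inequality $\|v'\|_{L^p}^2\le C\|v''\|_{L^p}\|v\|_{L^p}$, used for the term $\eb^2v'$, give
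\[
\|v\|_{W_\eb}\le C_M(\|\tilde h\|_{L^p}+\|v\|_{L^p}).
\]
Since $W_\eb\subset L^\infty$, we have $\|v\|_{L^p}\le C\|v\|_{W_\eb}^{1-2/p}\|v\|_{L^2}^{2/p}$. Young's inequality finishes the proof.
\end{proof}

The difference $w=u_1-u_2$ solves $P_\eb w=lw$ with $l=\int_0^1f'(u_2+sw)\,ds$, and $[w]_0<\infty$. The lemma with $\lambda=\Lambda$ gives \eqref{lip}.

Let $u^\xi$ be the solution with initial value $u(0)+\xi$. By \eqref{lip} and Lemma \ref{LemComp}, the quotients $(u^{s\xi}-u)/s$ converge along a sequence $s\to0$ to a function $w$ with
\[
P_\eb w=f'(u)w,\qquad w(0)=\xi,\qquad[w]_\Lambda\le C\|\xi\|_{V_\eb}.
\]
By the lemma with $\lambda=3\Lambda$, there is only one such solution with $[w]_\Lambda<\infty$, so $w$ is linear in $\xi$. The remainder $y=u^\xi-u-w$ satisfies $y(0)=0$ and $|P_\eb y-f'(u)y|\le Ce^{2\Lambda t}\|\xi\|_{V_\eb}^2$. Hence $[y]_{3\Lambda}\le C\|\xi\|^2_{V_\eb}$. This uniform quadratic bound on the remainder implies assertion 2.

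For assertion 3, let $w$ be a difference of two solutions or a solution of the linearized problem, and let $w(t_0)=0$. The lemma gives $w=0$ for $t\ge t_0$. If $\eb>0$, we rescale $t$ and use unique continuation: a vector function $w\in H^2_{loc}$ which satisfies $|\Delta_{t,x}w|\le C(|w|+|\nabla_{t,x}w|)$ in a domain and vanishes on an open subset is zero (\cite{Ar}; see also \cite[\S17.2]{Ho}). If $\eb=0$, we use backward uniqueness \cite[Ch.~III, \S6]{Te}: if $B$ is positive and self-adjoint, then a strong solution of $\|w'+Bw\|\le C\|w\|$ which vanishes at $t_0$ vanishes on $[0,t_0]$. Here $B=-\gamma^{-1}a\Delta$, with the scalar product $(\gamma\cdot,\cdot)$. In both cases $w(0)=0$.
\end{proof}

\section{Uniform attractors and their upper semicontinuity}\label{s3}

From now on $\eb\le\eb_0$. For $g\in L^p_b(\R\times\omega)$, the hull $\Cal H(g)$ is the closure of the shifts $T_sg=g(\cdot+s)$ in the weak topology of $L^p_{loc}$. Closed balls of $L^p_b$ are compact and metrizable in this topology, and hence so is $\Cal H(g)$. Let $\Cal K^\eb_h$ be the set of complete solutions of \eqref{eq} with force $h\in\Cal H(g)$. Letting $\tau\to-\infty$ in \eqref{diss}, we see that these are exactly the trajectories of $U^\eb_h$ defined on $\R$ and bounded in $V_\eb$, and that
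\begin{equation}\label{ker}
\|u\|_{W_{\eb,b}(\R)}\le Q(\|g\|_{L^p_b}),\qquad u\in\Cal K^\eb_h.
\end{equation}
We give $V_\eb\times\Cal H(g)$ the product of the weak topologies and consider on it the semigroup $\mathbb S_t(v,h)=(U^\eb_h(t,0)v,T_th)$.

\begin{theorem}\label{ThAttr}
The set $\mathbb A_\eb=\{(u(0),h):h\in\Cal H(g),\ u\in\Cal K^\eb_h\}$ is the global attractor of $\mathbb S_t$: it is compact, it is strictly invariant, and each of its neighbourhoods absorbs every bounded set. Thus \eqref{eq} has the uniform attractor
\[
\Cal A_\eb=\{u(0):u\in\Cal K^\eb_h,\ h\in\Cal H(g)\}.
\]
\end{theorem}

\begin{proof}
Invariance follows from $T_s\Cal K^\eb_h=\Cal K^\eb_{T_sh}$. Compactness follows from \eqref{ker} and Lemma \ref{LemComp}. Let $(v_\nu,h_\nu)$ be bounded and $t_\nu\to\infty$. By \eqref{diss}, Lemma \ref{LemComp} applies to $u_\nu(t)=U^\eb_{h_\nu}(t+t_\nu,0)v_\nu$. Along a subsequence, $T_{t_\nu}h_\nu\to h$ and $u_\nu\to u\in\Cal K^\eb_h$. Hence $\mathbb S_{t_\nu}(v_\nu,h_\nu)\to(u(0),h)\in\mathbb A_\eb$, which proves the attraction.
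\end{proof}

Now let the force $g_\eb$ depend on $\eb$. Assume that $\|g_\eb\|_{L^p_b}\le C$ and that, for every $\varphi\in L^{p/(p-1)}((0,1)\times\omega)$,
\begin{equation}\label{weak}
\lim_{\eb\to0}\ \sup_{s\in\R}\Big|\int_0^1\!\!\int_\omega(g_\eb-g_0)(t+s,x).\varphi(t,x)\,dx\,dt\Big|=0.
\end{equation}

\begin{theorem}\label{ThUsc}
Under these assumptions, every weak neighbourhood of $\Cal A_0$ in $V_0$ contains $\Cal A_\eb$ for all small $\eb$.
\end{theorem}

\begin{proof}
Let $\eb_\nu\to0$, $h_\nu\in\Cal H(g_{\eb_\nu})$ and $u_\nu\in\Cal K^{\eb_\nu}_{h_\nu}$. By \eqref{ker} and Lemma \ref{LemComp}, along a subsequence $h_\nu\to h$ and $u_\nu(0)\to u(0)$ weakly in $V_0$, where $u$ is a complete solution of $P_0u=f(u)+h$. By metrizability, $h=\lim T_{s_\nu}g_{\eb_\nu}$ for some $s_\nu$. By \eqref{weak}, also $h=\lim T_{s_\nu}g_0$. So $h\in\Cal H(g_0)$ and $u(0)\in\Cal A_0$.
\end{proof}

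\section{Comparison with the parabolic solutions}\label{s4}

In Sections \ref{s4}--\ref{s6} we assume that
\begin{equation}\label{ap}
g_\eb(t)=g(t/\eb),\quad\text{where $g:\R\to L^{p_1}(\omega)$ is almost periodic and $p_1>p$.}
\end{equation}
Decreasing $p_1$, we may suppose that $2p_1<p^*$. Let $g_0=\bar g$ be the mean of $g$, and put $\Cal H_\eb=\Cal H(g_\eb)$ and $S_t=U^0_{\bar g}(t,0)$. By Bochner's criterion, $\Cal H_\eb$ is compact in $C_b(\R,L^{p_1}(\omega))$. The mean exists uniformly with respect to shifts \cite{LZ}, so
\[
\mu(\eb):=\sup_{s\in\R,\ 0\le t\le1}\Big\|\int_s^{s+t}(g_\eb(\sigma)-\bar g)\,d\sigma\Big\|\to0\quad\text{as }\eb\to0.
\]
The bound $\mu(\eb)$ holds for all $h\in\Cal H_\eb$ as well. In particular, $h_\nu\to\bar g$ weakly in $L^p_{loc}$ whenever $h_\nu\in\Cal H_{\eb_\nu}$ and $\eb_\nu\to0$. All estimates below are uniform in $h\in\Cal H_\eb$ and $\tau\in\R$.

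Let $B_\eb$ be the closed ball of a large radius $R$ in $V^{p_1}_\eb$. It is compact in $V_\eb$ and bounded there uniformly in $\eb$. By \eqref{diss} and (L3), we can choose $R$ and an increasing function $t_0$, both independent of $\eb$, so that
\begin{equation}\label{abs}
U^\eb_h(t,\tau)v\in B_\eb\quad\text{for }t-\tau\ge t_0(\|v\|_{V_\eb}).
\end{equation}
For $u\in\Cal K^0_{\bar g}$ and $\zeta=(a\Delta)^{-1}\bar g\in W^{2,p_1}(\omega)$, the function $P_0(u-\zeta)=f(u)$ is bounded. By (L3), $\Cal A_0-\zeta$ is then bounded in $V_0^{p^*}\subset V_1^{p_1}$. Thus, after increasing $R$,
\[
\Cal A_0\cup\Cal A_\eb\subset B_\eb\subset B_0.
\]
Interpolation and the definition of the norms give, for some $\theta>0$ and all $v,w\in B_\eb$,
\begin{equation}\label{int}
\|v-w\|_{V_0}\le C\|v-w\|^\theta,\qquad
\|v-w\|_{V_\eb}\le\|v-w\|_{V_0}+C\eb^{1/p-1/p_1}.
\end{equation}

\begin{theorem}\label{ThFin}
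For $v\in B_\eb$ and $0\le t-\tau\le T$,
\begin{equation}\label{fin}
\|U^\eb_h(t,\tau)v-S_{t-\tau}v\|^2\le C_T(\eb+\mu(\eb)).
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau=0$, and denote the two solutions by $u$ and $\bar u$. Then $w=u-\bar u$ satisfies $w(0)=0$ and
\[
\gamma w'-a\Delta w+f(u)-f(\bar u)=Z',\qquad Z(t):=\eb^2au'(t)-\int_0^t(h-\bar g)\,ds.
\]
By \eqref{diss}, the $L^2$-norms of $\eb^2u'$ and $\eb^2u''$ over unit intervals are $O(\eb^2)$ and $O(1)$. Interpolation in $t$ gives $\|\eb^2u'(t)\|\le C\eb$, so $\|Z(t)\|\le C_T(\eb+\mu(\eb))$. Consequently,
\[
\tfrac12(\gamma w(t),w(t))-K\int_0^t\|w\|^2ds\le(Z(t),w(t))-\int_0^t(Z,w')\,ds\le C_T(\eb+\mu(\eb)).
\]
Gronwall's inequality gives \eqref{fin}.
\end{proof}

\section{The dynamics near a hyperbolic equilibrium}\label{s5}

We add the remaining hypotheses of \cite{VZ}:
\begin{equation}\label{grad}
\begin{gathered}
a=a^*,\qquad f=\nabla F,\\
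\text{$S_t$ has finitely many equilibria $z_1,\dots,z_N$, all hyperbolic.}
\end{gathered}
\end{equation}
Hyperbolicity of $z=z_i$ means that $A=\gamma^{-1}(a\Delta-f'(z))$ has no spectrum on the imaginary axis. This operator has compact resolvent and generates an analytic semigroup in $L^p(\omega)$. Let $\Pi_+$ and $\Pi_-$ be its unstable and stable projectors. We write $x^\pm=\Pi_\pm x$, $X_+=\Pi_+L^p(\omega)$ and $\ind z=\dim X_+<\infty$.

The embeddings $W^{2,p}\cap W^{1,p}_0\subset V_\eb\subset L^p$ are uniform in $\eb$, and the norm of $e^{tA}\Pi_-:L^p\to W^{2,p}$ tends to $0$ as $t\to\infty$. Hence the norm
\[
|x|_i:=\max\{\|x^+\|_{V_\eb},\|x^-\|_{V_\eb}\}
\]
is uniformly equivalent to that of $V_\eb$. We can also fix an integer $\ell\ge1$, independent of $\eb$ and $i$, such that $\Theta:=e^{\ell A}$ satisfies
\begin{equation}\label{hyp}
|\Theta x^-|_i\le\tfrac14|x^-|_i,\qquad|\Theta^{-1}x^+|_i\le\tfrac14|x^+|_i.
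\end{equation}
By \eqref{abs}, we may require that $U^\eb_h(t,\tau)B_\eb\subset B_\eb$ for $t-\tau\ge\ell$. Since $z\in B_\eb$, estimates \eqref{int} and \eqref{fin} give
\begin{equation}\label{zclose}
\sup_{\ell\le t-\tau\le2\ell}|U^\eb_h(t,\tau)z-z|_i\to0\quad\text{as }\eb\to0.
\end{equation}

\begin{lemma}\label{LemR}
Let $\Cal R(x)=U^\eb_h(\tau+\ell,\tau)(z+x)-z-\Theta x$. If $r>0$ is small enough and $\eb\le\eb(r)$, then $|\Cal R(0)|_i\le r/4$ and
\[
|\Cal R(x)-\Cal R(y)|_i\le\tfrac14|x-y|_i\quad\text{for }|x|_i,|y|_i\le r.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{zclose}. For the second, we shift $h$ so that $\tau=0$. Take $\eb_\nu\to0$, $h_\nu\in\Cal H_{\eb_\nu}$, and $x_\nu\ne y_\nu$ whose $V_{\eb_\nu}$-norms tend to $0$. Let $w_\nu$ be the difference of the solutions starting from $z+x_\nu$ and $z+y_\nu$, divided by $\|x_\nu-y_\nu\|_{V_{\eb_\nu}}$. It suffices to show that $w_\nu(\ell)-\Theta w_\nu(0)\to0$ in $V_1$ along a subsequence.

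By Lemma \ref{LemComp} and uniqueness, both solutions tend to $z$ uniformly on bounded time intervals. So $P_{\eb_\nu}w_\nu=l_\nu w_\nu$ with $l_\nu\to f'(z)$ in the same sense. By \eqref{lip} and Lemma \ref{LemComp}, a subsequence of $w_\nu$ tends to a solution of $w'=Aw$. Thus $w_\nu(\ell)-\Theta w_\nu(0)\to0$ in $L^p$. Moreover, $w_\nu(\ell)$ is bounded in $V_0^{p^*}$ by (L3), and $\Theta w_\nu(0)$ is bounded in $W^{2,p}\cap W^{1,p}_0$. Since $p^*>2p$, both spaces are compactly embedded in $V_1$, and the claim follows.
\end{proof}

Given $h$ and $\tau$, an \emph{orbit} is a finite or infinite sequence with
\[
v_{j+1}=U^\eb_h(\tau+(j+1)\ell,\tau+j\ell)v_j.
\]
A bounded orbit defined for all $j\le0$ comes from a complete solution, by $v_j=u(\tau+j\ell)$. Put $O_i=\{v\in V_\eb:|v-z_i|_i<r\}$. By Lemma \ref{LemR}, one step takes $O_i$ into the $Cr$-neighbourhood of $z_i$. We fix $r$ so small that, for small $\eb$, the $O_i$ are disjoint and no step leads from one of them to another.

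\begin{theorem}\label{ThLoc}
For small $\eb\ge0$ and all $h\in\Cal H_\eb$, $\tau\in\R$ and $i$, the following holds.

1. There is an almost periodic solution $u_{h,i}:\R\to V_\eb$ with $\sup_{h,t}\|u_{h,i}(t)-z_i\|_{V_\eb}\to0$ as $\eb\to0$. Its orbit is the only one that lies in $O_i$ for all $j\in\Z$. If the orbit of a solution $u$ lies in $O_i$ for all large $j$ (all large $-j$), then $\|u(t)-u_{h,i}(t)\|_{V_\eb}\to0$ as $t\to+\infty$ (as $t\to-\infty$).

2. The set $\Cal M^{loc}_{h,i}(\tau)$ of end points $v_0$ of orbits $(v_j)_{j\le0}$ in $O_i$ is a $C^1$-graph over an open ball of $X_+$.

3. If an orbit $v_{-m},\dots,v_0$ lies in $O_i$, then $\dist_{V_\eb}(v_0,\Cal M^{loc}_{h,i}(\tau))\le C2^{-m}$.
\end{theorem}

\begin{proof}
We omit the index $i$ of the norm. A sequence $z+x_j$ is an orbit if and only if $x_{j+1}=\Theta x_j+\Cal R_j(x_j)$, with $\Cal R_j$ as in Lemma \ref{LemR}. Equivalently,
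\begin{equation}\label{LP}
x_j^-=\Theta x_{j-1}^-+\Cal R_{j-1}(x_{j-1})^-,\qquad x_j^+=\Theta^{-1}\big(x_{j+1}^+-\Cal R_j(x_j)^+\big).
\end{equation}
We consider this system either on $\Z$ or on $\{j\le0\}$. In the second case the equation for $x_0^+$ is replaced by $x_0^+=\xi$, where $\xi\in X_+$ and $|\xi|<r$. Write the system as $x=\Gamma(x)$. By \eqref{hyp} and Lemma \ref{LemR}, $\Gamma$ maps the closed $r$-ball of $l^\infty$ into its interior, and
\begin{equation}\label{contr}
|\Gamma(x)_j-\Gamma(y)_j|\le\tfrac12\max_{|j'-j|\le1}|x_{j'}-y_{j'}|.
\end{equation}
So $\Gamma$ has exactly one fixed point in this ball.

On $\{j\le0\}$, the fixed point is a $C^1$-function of $\xi$, by Theorem \ref{ThUn} and the implicit function theorem. This proves assertion 2. For assertion 3, compare the given orbit with the fixed point for $\xi=(v_0-z)^+$. Applying \eqref{contr} $m$ times, we see that they differ by at most $2r\cdot2^{-m}$ at $j=0$.

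On $\Z$, with $\tau=0$, the fixed point defines a complete solution $u_{h,i}$ and satisfies $\sup_j|x_j|\le2\sup_j|\Cal R_j(0)|$. By \eqref{zclose} and \eqref{lip}, $\sup_{h,t}|u_{h,i}(t)-z|\to0$. For small $\eb$ this supremum is at most $r/2$, so $u_{h,i}$ gives the fixed point for every $\tau$. If another orbit lies in $O_i$ for $|j'-j|\le m$, then \eqref{contr} shows that it is within $2r\cdot2^{-m}$ of this fixed point at the index $j$. Together with \eqref{lip}, this gives the asserted convergence.

Finally, uniqueness gives $u_{h,i}(t)=u_{T_th,i}(0)$. By uniqueness, Lemma \ref{LemComp} and the compactness of $B_\eb$, the map $h\mapsto u_{h,i}(0)$ is continuous from the compact set $\Cal H_\eb$ to $V_\eb$. Since $t\mapsto T_th$ is almost periodic, so is $u_{h,i}$.
\end{proof}

\section{The regular attractor}\label{s6}

For $h\in\Cal H_\eb$, we define the sections of the attractor and the unstable sets by
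\begin{gather*}
\Cal A_{\eb,h}(\tau)=\{u(\tau):u\in\Cal K^\eb_h\},\\
\Cal M_{h,i}(\tau)=\big\{u(\tau):u\in\Cal K^\eb_h,\ \lim_{t\to-\infty}\|u(t)-u_{h,i}(t)\|_{V_\eb}=0\big\}.
\end{gather*}
For $\eb=0$ these are $\Cal A_0$ and the unstable set of $z_i$. We measure the perturbation by
\[
\eta(\eb):=\sup\{\|U^\eb_h(\ell,0)v-S_\ell v\|:v\in B_\eb,\ h\in\Cal H_\eb\}.
\]
By Theorem \ref{ThFin}, $\eta(\eb)\le C(\eb+\mu(\eb))^{1/2}\to0$. We write $\dist$ and $\dist^{sym}$ for the one-sided and the symmetric Hausdorff distances.

\begin{theorem}\label{ThMain}
Assume \eqref{f}, \eqref{ap} and \eqref{grad}. For all small $\eb\ge0$, all $h\in\Cal H_\eb$ and all $\tau\in\R$, the following holds, with $Q$, $C$, $\alpha$ and $\kappa\in(0,1)$ independent of $\eb$, $h$ and $\tau$.

1. Every $u\in\Cal K^\eb_h$ other than the almost periodic solutions $u_{h,1},\dots,u_{h,N}$ satisfies
\[
\lim_{t\to\pm\infty}\|u(t)-u_{h,i_\pm}(t)\|_{V_\eb}=0\quad\text{with }i_+\ne i_-.
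\]
In particular, $\Cal A_{\eb,h}(\tau)=\bigcup_{i=1}^N\Cal M_{h,i}(\tau)$.

2. The set $\Cal M_{h,i}(\tau)$ is a $C^1$-submanifold of $V_\eb$. It is diffeomorphic to $\R^{\ind z_i}$, and hence to the unstable manifold of $z_i$ for the parabolic system.

3. For every bounded set $B\subset V_\eb$ and $t\ge\tau$,
\[
\dist_{V_\eb}\big(U^\eb_h(t,\tau)B,\Cal A_{\eb,h}(t)\big)\le Q(\|B\|_{V_\eb})e^{-\alpha(t-\tau)}.
\]

4. We have $\dist^{sym}_{V_0}(\Cal A_{\eb,h}(\tau),\Cal A_0)\le C\eta(\eb)^\kappa$.
\end{theorem}

\begin{proof}
We first construct the Lyapunov function announced in the Introduction.

\begin{lemma}\label{LemPsi}
There are $c>0$ and a continuous function $\Psi:V_0\to\R$, constant near each $z_i$, with the following property. For all small $\eb$, all $v\in B_\eb$ and $\tilde v=U^\eb_h(\tau+\ell,\tau)v$,
\[
\Psi(\tilde v)\le\Psi(v),\qquad\text{and}\qquad\Psi(\tilde v)\le\Psi(v)-c\quad\text{if }v\notin O_1\cup\dots\cup O_N.
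\]
\end{lemma}

\begin{proof}
The energy $\Cal L(v)=\int_\omega\big(\frac12a\nabla v.\nabla v+F(v)+\bar g.v\big)dx$ satisfies $\frac d{dt}\Cal L(u)=-(\gamma u',u')$ along parabolic solutions. So $d(v):=\Cal L(v)-\Cal L(S_\ell v)$ is continuous and nonnegative on the compact set $B_0$, and it vanishes only at the $z_i$. By \eqref{int}, for small $\eb$ the set $B_\eb\setminus\bigcup O_i$ stays at a fixed positive $V_0$-distance from the $z_i$. Hence $d\ge3c$ on this set, with $c>0$ independent of $\eb$.

Let $\rho=c/(4N)$, and let $J\subset\R$ be the $2\rho$-neighbourhood of the critical values $\Cal L(z_1),\dots,\Cal L(z_N)$. Its measure is at most $c$. Put
\[
\Psi(v)=\int_0^{\Cal L(v)}\mathbf 1_{\R\setminus J}(s)\,ds.
\]
On the compact set $\Sigma=\{v\in B_0:|\Cal L(v)-\Cal L(z_i)|\ge\rho\text{ for all }i\}$ we have $d\ge c'>0$. Since $\Cal L$ is uniformly continuous on $B_0$, estimates \eqref{fin} and \eqref{int} (the latter with $\eb=0$) give, for small $\eb$,
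\[
\Cal L(\tilde v)\le\Cal L(v)-d(v)+\min\{c,c',\rho\}.
\]
If $v\in\Sigma$, then $\Cal L(\tilde v)\le\Cal L(v)$. If $v\notin\Sigma$, then $\Cal L(\tilde v)\le\Cal L(v)+\rho$ and $[\Cal L(v),\Cal L(v)+\rho]\subset J$. In both cases $\Psi(\tilde v)\le\Psi(v)$. If $v\notin\bigcup O_i$, then $\Cal L$ drops by at least $2c$, so $\Psi$ drops by at least $2c-|J|\ge c$.
\end{proof}

Call an index $j$ of an orbit in $B_\eb$ \emph{exceptional} if $v_j\notin\bigcup O_i$. Since $\Psi$ is bounded on $B_0$, each such orbit has at most $M$ exceptional indices, where the integer $M$ is independent of the orbit and of $\eb$, $h$, $\tau$. On an interval of indices with no exceptional one, the orbit stays in a single $O_i$.

Let $O_i'$ be an open $V_0$-ball centred at $z_i$ on which $\Psi$ is constant. We take $\eb$ so small that $u_{h,i}$ stays in the concentric ball of half the radius. Let $u\in\Cal K^\eb_h$ be asymptotic to $u_{h,i}$ as $t\to-\infty$. Then its orbit satisfies $\Psi(v_j)=\Psi(z_i)$ and $v_j\in O_i$ for all large $-j$. If $\Psi$ has this same value at some index, then no earlier index is exceptional. Thus
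\begin{equation}\label{noreturn}
v_{j_0}\in O_i'\quad\Longrightarrow\quad v_j\in O_i\ \text{ for all }j<j_0.
\end{equation}

\emph{Assertion 1.} The orbit of $u\in\Cal K^\eb_h$ has finitely many exceptional indices. By Theorem \ref{ThLoc}, $u$ is asymptotic to some $u_{h,i_\pm}$ as $t\to\pm\infty$. If $i_+=i_-=i$, then \eqref{noreturn} applies with arbitrarily large $j_0$. So the whole orbit lies in $O_i$, and $u=u_{h,i}$.

\emph{Assertion 2.} By Theorem \ref{ThUn}, the maps $U^\eb_h(\tau,t)$, $t\le\tau$, are continuous and injective on the compact set $B_\eb$. Hence, for $u\in\Cal K_h^\eb$, each point $v_j=u(\tau+j\ell)$ is a continuous function of $v_0\in\Cal A_{\eb,h}(\tau)$. The set $\Cal M=\Cal M_{h,i}(\tau)$ is the increasing union of the sets
\[
\Cal M_m:=\{v_0\in\Cal M:v_j\in O_i\text{ for all }j\le-m\}=U^\eb_h(\tau,\tau-m\ell)\Cal M^{loc}_{h,i}(\tau-m\ell).
\]
On $\Cal M^{loc}_{h,i}(\tau-m\ell)$, the last map is an injective $C^1$-immersion with continuous inverse. So $\Cal M_m$ is a $C^1$-submanifold diffeomorphic to $\R^{\ind z_i}$.

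Moreover, $\Cal M_m$ is open in $\Cal M$. Indeed, given $v_0\in\Cal M_m$, choose $j_0\le-m$ with $v_{j_0}\in O_i'$. The finitely many open conditions $v_{j_0}\in O_i'$ and $v_j\in O_i$, $j_0\le j\le-m$, persist for nearby points of $\Cal M$. By \eqref{noreturn}, these points belong to $\Cal M_m$. Thus $\Cal M$ is a $C^1$-submanifold.

The Brown--Stallings theorem \cite[Lemma 3]{Mi} says that a paracompact manifold is diffeomorphic to Euclidean space if each of its compact subsets lies in an open set diffeomorphic to Euclidean space. It applies to $C^1$-manifolds, because they carry compatible smooth structures, unique up to diffeomorphism \cite[Ch.~2]{Hi}. Each compact subset of $\Cal M$ lies in some $\Cal M_m$, so assertion 2 follows.

\emph{Assertion 3.} By \eqref{abs} and \eqref{diss}, it suffices to consider an orbit $v_{-m},\dots,v_0$ in $B_\eb$ which ends at time $t$, and to show that $\dist_{V_\eb}(v_0,\Cal A_{\eb,h}(t))\le Ce^{-\alpha m}$. Fix an integer $b$ with $2^{b-2}\ge e^{\Lambda\ell}$, and let $s_0=\lfloor m/b^{M+1}\rfloor$. We may assume that $s_0\ge1$. The $M+1$ blocks
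\[
\{j:-bs<j\le-s\},\qquad s=s_0,\ bs_0,\ \dots,\ b^Ms_0,
\]
are disjoint, so one of them contains no exceptional index. For that block, Theorem \ref{ThLoc} puts $v_{-s}$ within $C2^{-(b-1)s}$ of some $\Cal M^{loc}_{h,i}(t-s\ell)\subset\Cal A_{\eb,h}(t-s\ell)$. Applying \eqref{lip} to the remaining $s$ steps, we obtain
\[
\dist_{V_\eb}(v_0,\Cal A_{\eb,h}(t))\le Ce^{\Lambda\ell s}2^{-(b-1)s}\le C2^{-s}\le2C\cdot2^{-m/b^{M+1}}.
\]

\emph{Assertion 4.} Since $f'\ge-K$, the map $S_\ell$ is Lipschitz in the $L^2$-norm, with some constant $C_2\ge2$. Summing the errors of the single steps gives
\[
\|U^\eb_h(\tau,\tau-m\ell)v-S_{m\ell}v\|\le C_2^m\eta(\eb),\qquad v\in B_\eb,\quad m\ge0.
\]
Each point of $\Cal A_{\eb,h}(\tau)$ equals $U^\eb_h(\tau,\tau-m\ell)v$ with $v\in B_\eb$, and $S_{m\ell}v$ is within $Ce^{-\alpha m}$ of $\Cal A_0$ by assertion 3 for $\eb=0$. Each point of $\Cal A_0$ equals $S_{m\ell}v$ with $v\in\Cal A_0\subset B_\eb$, and $U^\eb_h(\tau,\tau-m\ell)v$ is within $Ce^{-\alpha m}$ of $\Cal A_{\eb,h}(\tau)$. Therefore
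\[
\dist^{sym}_{L^2}(\Cal A_{\eb,h}(\tau),\Cal A_0)\le\inf_{m\ge0}\big(C_2^m\eta(\eb)+Ce^{-\alpha m}\big)\le C\eta(\eb)^{\alpha/(\alpha+\ln C_2)}.
\]
The first inequality in \eqref{int} turns this into the required bound in $V_0$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{ThMain},
\[
\dist^{sym}_{V_0}(\Cal A_\eb,\Cal A_0)\le\sup_{h,\tau}\dist^{sym}_{V_0}(\Cal A_{\eb,h}(\tau),\Cal A_0)\le C(\eb+\mu(\eb))^{\kappa/2}.
\]
If $g-\bar g$ has a primitive in $L^2_b(\R\times\omega)$, then the right-hand side is $O(\eb^{\kappa/2})$.
\end{corollary}

Indeed, $\Cal A_\eb=\bigcup_h\Cal A_{\eb,h}(0)$. A primitive of class $L^2_b$ is bounded in $L^2(\omega)$, because its derivative is, and so $\mu(\eb)\le C\eb$.

\begin{remark}
In \cite{VZ}, assertion 4 is stated with a function $\bar\alpha_{R_0}(\eb)$ in place of $\eta(\eb)$. Up to a constant, that function bounds $\|U^\eb_h(\ell,0)v-S_\ell v\|_{V_0}$ on the ball of radius $R_0$ in $V_0$. Hence $\eta\le C\bar\alpha_{R_0}$ once this ball contains $B_0$, and our estimate implies the one stated there.
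\end{remark}

\section{Appendix. Uniform estimates for the linear problem}\label{a1}

Let $2<s<\infty$, $X=L^s(\omega)$ and $\Cal D=W^{2,s}(\omega)\cap W^{1,s}_0(\omega)$. We use three standard facts, none of which involves $\eb$.

(a) If $m\in C^1(\R\setminus\{0\},\Cal L(X))$ and the families $\{m(\xi)\}$ and $\{\xi m'(\xi)\}$ are $R$-bounded, then $m$ is a Fourier multiplier on $L^s(\R,X)$, with norm controlled by the two $R$-bounds \cite[Theorem 3.4]{We}. Sums, products and bounded scalar multiples of $R$-bounded families are $R$-bounded.

(b) For the Dirichlet Laplacian in $X$ and each $\vartheta<\pi$, the family $\{z(z-\Delta)^{-1}:|\arg z|\le\vartheta\}$ is $R$-bounded; see \cite{DHP,KW}.

(c) For $j=1,2$, the trace space at $t=0$ of $W^{j,s}((0,1),X)\cap L^s((0,1),\Cal D)$ is $(X,\Cal D)_{1-1/(js),s}$. It consists of the functions in $W^{2-2/(js),s}(\omega)$ which vanish on $\partial\omega$, and the $s$-th power of its norm is equivalent to $\int_0^\infty\sigma^{1/j-1}\|\Delta e^{\sigma\Delta}v\|_X^s\,d\sigma$; see \cite[1.8, 1.14.5, 4.3.3]{Tr}.

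Operator-valued multipliers were applied to related singular perturbations in \cite{Sh}. The reflection below is the classical method of images for diffusion with drift.

\begin{theorem}\label{ThA}
The map $u\mapsto(P_\eb u,u(0))$ is an isomorphism from $W^s_\eb(\R_+)$ onto $L^s(\R_+\times\omega)\times V^s_\eb$. This map and its inverse are bounded uniformly in $\eb\in[0,1]$. Moreover, {\rm(L1)} holds with $s$ in place of $p$.
\end{theorem}

\begin{proof}
\emph{Traces and extension.} The trace inequality follows from (c), applied with $j=1$ to $u(t)$ and with $j=2$ to $u(\eb t)$. For the extension, we run the heat semigroup in a different time:
\[
y(t)=e^{\sigma(t)\Delta}v,\qquad\sigma(t)=\big(\sqrt{t+\eb^2}-\eb\big)^2,\quad\text{that is,}\quad t=\sigma+2\eb\sqrt\sigma.
\]
Here $0\le\sigma'\le1$, $\eb^2(\sigma')^2\le\sigma$ and $0\le\eb^2\sigma''\le1/2$. By analyticity, $\|\sigma\Delta^2e^{\sigma\Delta}v\|_X\le C\|\Delta e^{\sigma\Delta/2}v\|_X$. So the $X$-norms of $\Delta y$, $y'$ and $\eb^2y''$ are all at most $C\|\Delta e^{\sigma\Delta/2}v\|_X$. By (c),
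\[
\|y\|^s_{W^s_\eb(\R_+)}\le C\int_0^\infty\|\Delta e^{\sigma\Delta/2}v\|_X^s(1+\eb\sigma^{-1/2})\,d\sigma\le C\|v\|^s_{V^s_\eb}.
\]
Multiplying $y$ by a fixed cut-off function gives $Ev$. It remains to treat the case $u(0)=0$.

\emph{The whole line.} We replace $P_\eb$ by $a^{-1}P_\eb=\eb^2\partial_t^2+\Delta-b\partial_t$, where $b=a^{-1}\gamma$. If $b\zeta=\beta\zeta$ with $\zeta\in\mathbb C^k\setminus\{0\}$, then $\gamma\zeta.\bar\zeta=\beta\,a\zeta.\bar\zeta$, so $\operatorname{Re}\beta>0$. Put $b$ in triangular form. The equations are then coupled only through $u'$ and can be solved one after another. So it suffices to consider a scalar $b=\beta$.

The Fourier transform in $t$ turns the operator into $-(z-\Delta)$, where $z(\xi)=\eb^2\xi^2+i\beta\xi$. The angle between the two summands of $z$ is at most $\vartheta=\pi/2+|\arg\beta|<\pi$. Therefore
\[
|\arg z|\le\vartheta,\qquad\eb^2\xi^2+|\xi|+|\xi z'(\xi)|\le C|z|.
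\]
Let $m(\xi)=\lambda(\xi)(z-\Delta)^{-1}$, where $\lambda$ is $\xi$ or $\eb^2\xi^2$. With $H=z(z-\Delta)^{-1}$, we have
\[
m=\frac\lambda zH,\qquad\xi m'=\frac{\xi\lambda'}zH-\frac\lambda z\,\frac{\xi z'}zH^2.
\]
By (a) and (b), these two symbols are multipliers uniformly in $\eb$. Hence so is $\Delta(z-\Delta)^{-1}=H-1$. Thus $P_\eb:W^s_\eb(\R)\to L^s(\R\times\omega)$ has a uniformly bounded inverse.

\emph{The half-line.} Let $\eb>0$, $u\in W^s_\eb(\R_+)$, $u(0)=0$ and $h=a^{-1}P_\eb u$. For $t<0$, put
\[
u(t)=-e^{bt/\eb^2}u(-t),\qquad h(t)=-e^{bt/\eb^2}h(-t).
\]
Then $u$ and $u'$ have no jump at $t=0$, so $u\in W^s_\eb(\R)$. Differentiation shows that $a^{-1}P_\eb u=h$ on all of $\R$. The matrices $e^{bt/\eb^2}$ are bounded uniformly in $t\le0$ and $\eb$. So the estimate on the whole line gives
\begin{equation}\label{half}
\|u\|_{W^s_\eb(\R_+)}\le C\|P_\eb u\|_{L^s(\R_+\times\omega)}.
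\end{equation}
For fixed $\eb>0$, solvability follows by the method of continuity, with $\gamma$ replaced by $\theta\gamma$, $0\le\theta\le1$. Indeed, for $\theta>0$ the operator is bounded below by \eqref{half}. For $\theta=0$ it is, up to scaling, the Dirichlet Laplacian in a half-cylinder, which is invertible by odd reflection and (a), (b) with $z=\eb^2\xi^2$. Finally, for $\eb=0$, extension by zero gives \eqref{half}, and a solution is obtained as a weak limit when $\eb\to0$.
\end{proof}

\begin{corollary}
Statements {\rm(L2)} and {\rm(L3)} hold.
\end{corollary}

\begin{proof}
The operator $\phi P_\eb\phi^{-1}-P_\eb:W_\eb(\R_+)\to L^p(\R_+\times\omega)$ has norm $O(\alpha)$. So, for small $\alpha$, Theorem \ref{ThA} gives a unique solution with $\phi u\in W_\eb(\R_+)$, and this solution satisfies \eqref{weighted}. The class of such $u$ does not depend on $T$ and contains $W_{\eb,b}(\R_+)$. Taking the supremum over $T$ in \eqref{weighted} shows that $u\in W_{\eb,b}(\R_+)$. This proves (L2).

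For (L3), let $t=1$ and take $\chi\in C_0^\infty(0,2)$ with $\chi(1)=1$. Then
\[
P_\eb(\chi u)=\chi P_\eb u+2\eb^2\chi'au'+(\eb^2\chi''a-\chi'\gamma)u.
\]
The norm of $u$ in $W_\eb(0,2)$ controls $u$ in $L^\infty$ and $\eb^2u$ in $W^{2,p}((0,2)\times\omega)$. By the Sobolev embedding, it also controls $\eb^2u'$ in $L^{p^*}$. So the $L^s$-norm of $P_\eb(\chi u)$ is bounded by the right-hand side of (L3). By the uniqueness in (L2), $\chi u$ coincides with the $W^s_\eb(\R_+)$-solution given by Theorem \ref{ThA}. The trace inequality at $t=1$ completes the proof.
\end{proof}

\end{document}
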